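# Finiteness of differentials does not imply finiteness of Frobenius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fogarty asserted in 1980 that a noetherian algebra $B$ over a ring $A$ of characteristic $p$ is finite over $A[B^p]$ as soon as $\Omega_{B/A}$ is finitely generated. Hashimoto pointed out a gap in the proof and left the statement open. We show that it is false, even when $A$ is a field and $B$ is a complete discrete valuation ring. We then determine exactly the rings $B$ for which it holds for every $A$, and the rings $A$ for which it holds for every $B$. Finally we determine, in all characteristics, the quasi-excellent rings over which every noetherian algebra with finitely generated differentials is quasi-excellent. In particular, every noetherian ring $B$ such that $\Omega_{B/\mathbb Z}$ is finitely generated is excellent.

**Contents.** Introduction. 0. Reminders and notation. 1. A counter-example. 2. Validity of the criterion for a given algebra. 3. Validity of the criterion over a given base. 4. Finite differentials and excellence.

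## Introduction

Let $p$ be a prime number. A homomorphism $A\to B$ of $\mathbb F_p$-algebras is *F-finite* if its relative Frobenius is finite, that is, if $B$ is a finite module over its subring $A[B^p]$. In that case $\Omega_{B/A}$ is finitely generated. For noetherian $B$, the converse implication

$$\Omega_{B/A}\ \text{is finitely generated}\ \Longrightarrow\ A\to B\ \text{is F-finite}\tag{F}$$

is Proposition 1 of Fogarty's article [Fo]. Hashimoto ([Ha], remark at the end of §2) observed that one of the rings used in its proof is not shown to be noetherian, and recorded the validity of (F) as unknown.

The first three sections below settle this question. The last one treats the corresponding question for excellence. Here are the results.

### Fogarty's criterion

⋄ **The criterion is false.** Let $k=\mathbb F_p(b_1,b_2,\dots)$, let $B=k[t]$, and set

$$C=B^p\big[\,t,\ \ tb_i,\ \ b_i+tb_{2i}b_{2i+1}\ \ (i\geqslant1)\,\big].$$

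Then $\Omega_{B/C}=0$, and $B$ is not finite over $C$ (prop. 1.2). Assuming the base noetherian does not help: there are counter-examples in which $A$ is a field and $B$ is a complete discrete valuation ring (cor. 2.6).

⋄ **The algebras for which it holds.** Let $B$ be a noetherian $\mathbb F_p$-algebra. Then (F) holds for every $A\to B$ if and only if $[\kappa(\mathfrak p):\kappa(\mathfrak p)^p]$ is finite for every *non-maximal* prime $\mathfrak p$ of $B$ (th. 2.4).

For an excellent domain which is not a field, this condition says that $B$ is finite over $B^p$ (cor. 2.5). For such a ring, the criterion therefore holds for all $A$ only when its conclusion is automatic.

⋄ **The bases over which it holds.** Let $A$ be any $\mathbb F_p$-algebra. Then (F) holds for every noetherian $A$-algebra if and only if $[\kappa:\kappa^p]$ is finite for every residue field $\kappa$ of $A$ (th. 3.2).

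### Excellence

⋄ **A relative form of Kunz's theorem, in all characteristics.** Kunz [Ku] proved that a noetherian ring $B$ of characteristic $p$ which is finite over $B^p$ is excellent. Finiteness of differentials makes sense in any characteristic, and one can ask whether it transports excellence from $A$ to $B$. For a quasi-excellent ring $A$, we prove that the following are equivalent (th. 4.4):

* every noetherian $A$-algebra $B$ such that $\Omega_{B/A}$ is finitely generated is quasi-excellent;
* every residue field of $A$ of positive characteristic has finite degree of imperfection.

If these conditions hold and $A$ is excellent, the algebras in question are excellent. This applies to $\mathbb Z$ and to every excellent $\mathbb Q$-algebra.

⋄ **About the proofs.** The counter-examples to (F) rest on the identity

$$dg=d(g+suv)-u\,d(sv)-v\,d(su),$$

valid when $ds=0$. Adjoining $su$, $sv$ and $g+suv$ to a subring thus kills $dg$. If $sg$ already lies in the subring and $u,v$ are new $p$-independent elements, this operation adds no element of the former field of fractions (lemma 1.1). One can repeat it as long as $p$-independent elements remain. For a general noetherian domain we must check that they are not exhausted too early, and we do so with a suitable absolute value (lemma 2.2).

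For the theorem on excellence, we write each completed local ring of $B$ as a quotient of a formally smooth algebra, and show that the kernel vanishes along the generic formal fibre.

### Links with earlier work

⋄ **What was known.** The absolute case $A=\mathbb F_p$ of (F) is known to be true; see André [An2]. It is contained in theorem 3.2, whose proof does not use it. The part of theorem 4.4 which concerns domains of characteristic $p$ is deduced from Kunz's theorem. Over a field of characteristic zero, theorem 4.4 is close to the classical jacobian criteria for excellence ([Ma1], th. 102). For the ascent of excellence to henselizations and strict henselizations, see [EGA], 18.7, and [Gr].

⋄ **What is new.** To our knowledge, the failure of (F) and the three characterizations above are new. Our examples also rule out the *relative* form of the assertion that a differential basis of a noetherian algebra is a $p$-basis (on which see [Ty]): in them the empty family is a differential basis and is not a $p$-basis. We make no claim about the theorem on invariants of finite groups which is the main object of [Fo].

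⋄ **Borrowed techniques.** Infinite nested systems of relations appear in Lazard's non-surjective epimorphisms [La], and in Gabber's non-reduced formally unramified algebra (see [MS]). In those examples the target is not noetherian. The absolute value of lemma 2.2 is the one which defines the fields $k_{\mathbf r}$ of non-archimedean geometry ([Be], §2.1). The universal thickenings of 4.1 are standard ([St], Tag 04EB).

## 0. Reminders and notation

**(0.1)** Rings are commutative. An $A$-algebra $B$ is *differentially finite* if $\Omega_{B/A}$ is a finitely generated $B$-module. This property passes to algebras essentially of finite type over $B$.

An $\mathbb F_p$-algebra $B$ is *F-finite* if it is finite over $B^p$. A subring $C$ of $B$ is *full* if $B^p\subset C$ and $\Omega_{B/C}=0$.

If $B^p\subset C\subset B$ and $y\in C$ is invertible in $B$, then $y^{-1}=y^{p-1}(y^{-1})^p$ lies in $C$. In particular $C$ is a field if $B$ is one.

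**(0.2)** For an extension of fields of characteristic $p$, differential bases and $p$-bases are the same thing ([Ma2], th. 26.5). Hence a field has no proper full subring, and a field $K$ is F-finite if and only if $\Omega_{K/\mathbb F_p}$ is finite-dimensional.

**(0.3)** We write $H(D/A)$ for the first homology module of the cotangent complex of $A\to D$. If $D=\Pi/I$, where $\Pi$ is a polynomial $A$-algebra, it is the kernel of $I/I^2\to\Omega_{\Pi/A}\otimes_\Pi D$. It commutes with localization and vanishes for separable field extensions.

Let $(A,\mathfrak m,k)\to(D,\mathfrak n,\kappa)$ be a local homomorphism. The Jacobi–Zariski sequence gives exact sequences

$$H(\kappa/A)\to\mathfrak n/\mathfrak n^2\to\Omega_{D/A}\otimes_D\kappa,$$

$$\mathfrak m/\mathfrak m^2\otimes_k\kappa\to H(\kappa/A)\to H(\kappa/k),\qquad 0\to H(\kappa/k)\to\Omega_{k/\mathbb Z}\otimes_k\kappa .$$

Consequently $H(\kappa/A)$ is finite-dimensional if $A$ is noetherian and $k$ is either of characteristic zero or F-finite.

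### Commutative algebra

**(0.4)** Consider the following properties of a noetherian domain $B$ with fraction field $L$.

* (J) The regular locus of $\operatorname{Spec}B$ contains a non-empty open set.
* (G) For every prime $\mathfrak q$, the ring $\widehat{B_\mathfrak q}\otimes_BL$ is regular.
* (E) For every prime $\mathfrak q$, the ring $\widehat{B_\mathfrak q}$ is equidimensional.

A noetherian ring is quasi-excellent if and only if every domain finite over it satisfies (J) and (G). It is excellent if and only if these domains also satisfy (E). Both classes of rings are stable under extensions essentially of finite type, and quasi-excellent rings are universally japanese. For these facts see [EGA], 6.12.4, 7.1 and 7.8, and [Ma2], §§31–32.

**(0.5)** We shall use the following two theorems.

**(0.5.1)** *A noetherian F-finite ring is excellent* ([Ku], th. 2.5).

**(0.5.2)** *Let $A\to A'$ be a local homomorphism of noetherian local rings which is formally smooth for the adic topology of the maximal ideal of $A'$. If $A$ is quasi-excellent, then $A\to A'$ is regular, that is, flat with geometrically regular fibres* ([An1]).

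### A few technical lemmas

**(0.6) Lemma.** *Let $B$ be an $\mathbb F_p$-algebra.*

*i) If $C$ is a proper full subring of $B$, then $B$ is not finite over $C$.*

*ii) The implication* (F) *holds for every $A\to B$ if and only if $B$ has no proper full subring.*

*iii) If a quotient of $B$ has a proper full subring, so does $B$.*

*Proof.* i) Suppose that $B$ is finite over a full subring $C$, and let $\kappa$ be a residue field of $C$. The finite unramified $\kappa$-algebra $B\otimes_C\kappa$ is a product of separable field extensions, and all its $p$-th powers come from $\kappa$. Hence $\kappa\to B\otimes_C\kappa$ is onto. By Nakayama's lemma, $B/C=0$.

ii) The direct implication follows from i). Conversely, if $db_1,\dots,db_n$ generate $\Omega_{B/A}$, then $A[B^p][b_1,\dots,b_n]$ is a full subring which is finite over $A[B^p]$.

iii) Let $C$ be the inverse image of a proper full subring of $B/I$. Then $\Omega_{B/C}/I\Omega_{B/C}=0$. For $x\in I$ and $b\in B$ we also have $x\,db=d(xb)-b\,dx=0$, because $I\subset C$. Thus $C$ is full. □

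**(0.7) Lemma.** *Let $C\to D$ be a ring homomorphism with $\Omega_{D/C}=0$, and let $N$ be a nilpotent ideal of $D$. If $C\to D/N$ is surjective, so is $C\to D$.*

*Proof.* We may assume $C\subset D$. Put $I=N\cap C$ and $M=N/(ID+N^2)$. Then $D/(ID+N^2)=C/I\oplus M$, and the projection onto $M$ is a $C$-derivation. Hence $M=0$, and $N=ID$ because $N$ is nilpotent. So $D=C+ID$, and $D=C$ because $I$ is nilpotent. □

**(0.8) Lemma.** *If the fraction field $L$ of a noetherian local domain of characteristic $p$ is F-finite, so is its residue field $k$.*

*Proof.* Following a saturated chain of primes, we reduce to dimension one. By the Krull–Akizuki theorem, the ring is dominated by a discrete valuation ring $W$ of $L$ whose residue field $k'$ is finite over $k$. Elements of $W$ whose residues are linearly independent over $k'^p$ are linearly independent over $L^p$. Therefore $[k:k^p]=[k':k'^p]\leqslant[L:L^p]$. □

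## 1. A counter-example

### Killing a differential

**(1.1) Lemma.** *Let $E\subset L$ be fields of characteristic $p$, and let $D$ be a subring of $E$. Let $g\in E$, $s\in D\setminus\{0\}$ and $u,v\in L$. Assume that*

$$sg\in D,\qquad g^p,u^p,v^p\in D,\qquad [E(u,v):E]=p^2 .$$

*Then the ring $D'=D[su,\,sv,\,g+suv]$ satisfies $D'\cap E=D$.*

*Proof.* Put $c=g+suv$ and $E'=E(c)=E(uv)$. Then $[E':E]=p$ and $E(u,v)=\bigoplus_{i=0}^{p-1}E'u^i$.

The product $(su)(sv)=sc-sg$ lies in $D[c]$, and $(su)^p$ and $(sv)^p$ lie in $D$. It follows that

$$D'=D[c]+\sum_{i=1}^{p-1}D[c]\,(su)^i+\sum_{j=1}^{p-1}D[c]\,(sv)^j .$$

Since $v^j\in E'u^{p-j}$, the last two sums are contained in $\bigoplus_{i=1}^{p-1}E'u^i$. Thus $D'\cap E'=D[c]$.

Finally $c^p\in D$, so $D[c]=\sum_{i=0}^{p-1}Dc^i$. As $1,c,\dots,c^{p-1}$ are linearly independent over $E$, we get $D[c]\cap E=D$. □

**(1.2) Proposition.** *Let $k=\mathbb F_p(b_1,b_2,\dots)$, where the $b_i$ are indeterminates, and let $B$ be either $k[t]$ or $k[t]_{(t)}$. Then*

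$$C=B^p\big[\,t,\ \ tb_i,\ \ b_i+tb_{2i}b_{2i+1}\ \ (i\geqslant1)\,\big]$$

*is a full subring of $B$ which does not contain $b_1$. In particular* (F) *fails for $C\to B$.*

*Proof.* The module $\Omega_{B/C}$ is generated by $dt$ and the $db_i$. In this module $dt=0$, and

$$db_i=d(b_i+tb_{2i}b_{2i+1})-b_{2i}\,d(tb_{2i+1})-b_{2i+1}\,d(tb_{2i})=0 .$$

Thus $C$ is full.

Put $V=B^p[t]$, which is a subring of $k^p(t)$ not containing $1/t$. Put $E_i=k^p(t,b_1,\dots,b_{2i-1})$, and define subrings $D_i\subset E_i$ by

$$D_1=V[tb_1],\qquad D_{i+1}=D_i[tb_{2i},\ tb_{2i+1},\ b_i+tb_{2i}b_{2i+1}].$$

Their union is $C$. Since $i\leqslant2i-1$, we have $b_i\in E_i$ and $tb_i\in D_i$. Lemma 1.1 gives $D_{i+1}\cap E_i=D_i$ for all $i$, whence

$$C\cap E_1=D_1=\bigoplus_{j=0}^{p-1}V(tb_1)^j.$$

This ring does not contain $b_1$. The last assertion follows from lemma 0.6 i). □

**(1.3) Remark.** The inclusion $C\to B$ is even an epimorphism of rings. With $u=b_{2i}$ and $v=b_{2i+1}$, we have in $B\otimes_CB$

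$$1\otimes tuv=tu\otimes v=u\otimes tv=tuv\otimes1.$$

Hence $1\otimes b_i=b_i\otimes1$, and the $b_i$ generate $B$ over $C$.

### Replacing the base by a field

**(1.4) Lemma.** *Let $B$ be a local $\mathbb F_p$-algebra of infinite cardinality $\mu$, whose residue field has transcendence degree $\mu$ over $\mathbb F_p$. For every subring $C$ of $B$ containing $B^p$, there is a subfield $K\subset C$, purely transcendental of degree $\mu$ over $\mathbb F_p$, such that $K[B^p]=C$.*

*Proof.* Enumerate $C$ as $(c_\alpha)_{\alpha<\mu}$. We choose elements $x_\alpha=c_\alpha+a_\alpha^p$ inductively. The residues of $c_\alpha$ and of the $x_\beta$ for $\beta<\alpha$ generate a field of transcendence degree less than $\mu$. Take for $a_\alpha$ an element of $B$ whose residue is transcendental over that field.

The residues of the $x_\alpha$ are then algebraically independent over $\mathbb F_p$. Every non-zero polynomial in the $x_\alpha$ is thus invertible in $B$, and hence in $C$ by 0.1. The field $K=\mathbb F_p(x_\alpha)_{\alpha<\mu}$ is contained in $C$, and $K[B^p]$ contains every $c_\alpha$. □

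**(1.5) Theorem.** *Let $k=\mathbb F_p(b_1,b_2,\dots)$. The excellent discrete valuation ring $B=k[t]_{(t)}$ has a subfield $K\simeq\mathbb F_p(x_1,x_2,\dots)$ such that $\Omega_{B/K}=0$ and $K\to B$ is not F-finite.*

*Proof.* The ring $B$ is countable, so lemma 1.4 applies to the subring $C$ of proposition 1.2. It gives $K$ with $K[B^p]=C$. Then $\Omega_{B/K}=\Omega_{B/C}=0$, and $B$ is not finite over $C$. □

## 2. Validity of the criterion for a given algebra

### A sufficient condition

**(2.1) Proposition.** *Let $B$ be a noetherian $\mathbb F_p$-algebra such that $\kappa(\mathfrak p)$ is F-finite for every non-maximal prime $\mathfrak p$. Then $B$ has no proper full subring.*

*Proof.* Let $C$ be a full subring of $B$. We proceed in three steps.

**(2.1.1)** *Reductions.* By lemma 0.7 we may assume that $B$ is reduced. The vanishing of the $B^p$-module $B/C$ can be checked locally, so we may also assume that $B$ is local. If $B$ is a field, we conclude by 0.2.

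Otherwise no minimal prime of $B$ is maximal. The total ring of fractions $L$ of $B$ is then a finite product of F-finite fields, and the residue field of $B$ is F-finite by lemma 0.8.

Put $R=B^p$. It is a noetherian local ring, whose maximal ideal we denote by $\mathfrak m_R$. Put $D=B\otimes_R\widehat R$, and let $N$ be the kernel of $D\to\widehat B$.

**(2.1.2)** *The map $C\otimes_R\widehat R\to\widehat B$ is surjective.* The ring $B/\mathfrak m_RB$ is artinian with F-finite residue field, so it has finite length over $R$. By 0.2, the ring $C$ maps onto the residue field of $B$. By lemma 0.7, it maps onto $B/\mathfrak m_RB=\widehat B/\mathfrak m_R\widehat B$.

Choose finitely many elements of $C$ which generate this $R$-module. Since $\widehat R$ is complete and $\widehat B$ is $\mathfrak m_R$-adically separated, they generate $\widehat B$ over $\widehat R$ ([Ma2], th. 8.4).

**(2.1.3)** *The ideal $N$ is nilpotent.* Frobenius identifies $B$ with $R$, and hence $\widehat B$ with $\widehat R$. Under this identification $\widehat R\to\widehat B$ is the Frobenius of $\widehat B$, so its kernel consists of nilpotent elements. The $p$-th power of any element of $D$ comes from $\widehat R$. It follows that every element of $N$ is nilpotent.

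By flatness, $D$ is a subring of $L\otimes_R\widehat R$. The latter is finite over $L^p\otimes_R\widehat R$, which is a localization of $\widehat R$. It is therefore noetherian, and its nilradical is nilpotent. Hence so is $N$.

Lemma 0.7 now shows that $C\otimes_R\widehat R\to D$ is surjective. By faithful flatness, $C=B$. □

### Construction of proper full subrings

**(2.2) Lemma.** *Let $R$ be a noetherian domain of characteristic $p$ which is not a field, and let $F$ be its fraction field. There exist a ring $V$ with $R\subset V\subset F$ and a non-zero $t\in R$ such that*

*i) $V[1/t]=F$ and $1/t\notin V$;*

*ii) the $R$-module $F/V$ is countably generated.*

*Proof.* Let $\mathfrak m$ be a maximal ideal of $R$, and let $S$ be the quotient of $\widehat{R_\mathfrak m}$ by a minimal prime. By flatness $R$ embeds in $S$. By Cohen's theorem, $S$ is finite over a subring $T=k[[x_1,\dots,x_d]]$, and $d\geqslant1$ because $\mathfrak m\neq0$.

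Choose multiplicatively independent real numbers $r_1,\dots,r_d$ in $(0,1)$. For a non-zero series set

$$\Big|\sum a_Ix^I\Big|=\max\{\mathbf r^I: a_I\neq0\}.$$

The maximum is attained at exactly one index, and this defines an ultrametric absolute value on $T$. Extend it to the fraction field $F'$ of $S$. Elements of $S$ have absolute value at most $1$, being integral over $T$. Elements of $\mathfrak m$ have absolute value less than $1$, since each has a power in $(x_1,\dots,x_d)S$. As $\mathfrak m$ is finitely generated and $S=R+\mathfrak m^nS$ for all $n$, the ring $R$ is dense in $S$.

Put $\xi=x_1\cdots x_d$. Every non-zero $f\in T$ can be written $ax^I(1-h)$ with $a\in k^\times$, $h\in T[1/\xi]$ and $|h|<1$. The geometric series shows that $1/f$ is a limit of elements of $T[1/\xi]$. Every element of $F'$ is the quotient of an element of $S$ by such an $f$. Hence $S[1/\xi]$ is dense in $F'$, and so is $\sum_nR\,\xi^{-n}$.

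Let $V'$ be the valuation ring of $F'$. It is open, so the $R$-module $F'/V'$ is generated by the $\xi^{-n}$. Take $V=V'\cap F$ and any non-zero $t\in\mathfrak m$. Property i) is clear. Property ii) holds because $F/V\subset F'/V'$, and a submodule of a countably generated module over a noetherian ring is countably generated. □

**(2.3) Proposition.** *Let $B$ be a noetherian domain of characteristic $p$ which is not a field. If its fraction field $L$ is not F-finite, then $B$ has a proper full subring.*

*Proof.* Put $R=B^p$ and $F=L^p$, and choose $V$ and $t$ as in lemma 2.2. Let $\lambda$ be the infinite cardinal $\dim_FL$. Since $a/b=ab^{p-1}/b^p$, the ring $B$ spans $L$ over $F$. Fix an $F$-basis $(e_i)_{i\in I}$ of $L$ contained in $B$.

**(2.3.1)** *There is a subset $G\subset B$ of cardinality $\lambda$, containing the $e_i$, such that*

$$B=(B\cap M)+\sum_{g\in G}Rg$$

*for every $V$-submodule $M\subset L$ with $M[1/t]=L$.*

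For a finite set $J\subset I$ and $n\geqslant0$, put $L_J=\sum_{i\in J}Fe_i$ and $M_{J,n}=\sum_{i\in J}t^nVe_i$. The $R$-module $(B\cap L_J)/(B\cap M_{J,n})$ embeds in $(F/t^nV)^J\simeq(F/V)^J$. It is therefore generated by the classes of countably many elements of $B\cap L_J$. Let $G$ consist of these elements, for all pairs $(J,n)$, together with the $e_i$. There are $\lambda$ such pairs, so $G$ has cardinality $\lambda$.

Given $M$ and $b\in B$, choose $J$ such that $b\in L_J$, and then $n$ such that $M_{J,n}\subset M$. This proves the claim.

**(2.3.2)** *A transfinite construction.* Enumerate $G$ as $(g_\alpha)_{\alpha<\lambda}$. Choose $z\in B\setminus F$ and put

$$D_0=V[tz]=\bigoplus_{j=0}^{p-1}V(tz)^j .$$

Since $1/t\notin V$, we have $z\notin D_0$. We define an increasing family $(D_\alpha)_{\alpha\leqslant\lambda}$ of subrings of $L$. At a limit ordinal we take the union, and at a successor step we adjoin at most three elements of $B$. The ring $E_\alpha=D_\alpha[1/t]$ lies between $L^p$ and $L$, so it is a field.

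Let $\alpha<\lambda$ and suppose that $D_\alpha$ has been constructed. The degree $[E_\alpha:F]$ is finite if $\alpha$ is finite, and is at most the cardinality of $\alpha$ otherwise. In both cases it is less than $\lambda$, so $[L:E_\alpha]$ is infinite. Write $g=g_\alpha$.

* If $g\notin E_\alpha$, set $D_{\alpha+1}=D_\alpha[g]=\bigoplus_{j=0}^{p-1}D_\alpha g^j$.
* If $g\in E_\alpha$, choose a power $s$ of $t$ such that $sg\in D_\alpha$. Choose $u,v\in B$ such that $[E_\alpha(u,v):E_\alpha]=p^2$, and set $D_{\alpha+1}=D_\alpha[su,\,sv,\,g+suv]$.

In both cases $D_{\alpha+1}\cap E_\alpha=D_\alpha$. This is clear in the first case. In the second it is lemma 1.1, which applies because $B^p\subset D_\alpha$.

In both cases we also have $g\in E_{\alpha+1}$, and $dg=0$ in $\Omega_{B/(B\cap D_{\alpha+1})}$. In the second case the latter follows from $s\in B^p$ and the identity

$$dg=d(g+suv)-u\,d(sv)-v\,d(su).$$

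**(2.3.3)** *Conclusion.* Put $C=B\cap D_\lambda$, which contains $B^p$. By induction $D_\lambda\cap E_0=D_0$. As $z\in E_0\setminus D_0$, we get $z\notin C$.

The field $D_\lambda[1/t]$ contains all the $e_i$, so it is $L$. By 2.3.1 we have $B=C+\sum_{g\in G}B^pg$. Since $dg=0$ in $\Omega_{B/C}$ for every $g\in G$, we conclude that $\Omega_{B/C}=0$. □

### The characterization

**(2.4) Theorem.** *Let $B$ be a noetherian $\mathbb F_p$-algebra. The following are equivalent:*

*i) every differentially finite homomorphism of $\mathbb F_p$-algebras $A\to B$ is F-finite;*

*ii) the field $\kappa(\mathfrak p)$ is F-finite for every non-maximal prime $\mathfrak p$ of $B$.*

*Proof.* By lemma 0.6 ii), condition i) means that $B$ has no proper full subring. It thus follows from ii) by proposition 2.1. If ii) fails at $\mathfrak p$, then $B/\mathfrak p$ has a proper full subring by proposition 2.3, and so does $B$ by lemma 0.6 iii). □

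**(2.5) Corollary.** *Assume moreover that $B$ is universally japanese, for instance excellent, and that none of its minimal primes is maximal. Then the conditions of theorem 2.4 hold if and only if $B$ is F-finite.*

*Proof.* If $B$ is F-finite, they are obvious. Conversely, assume ii). For each minimal prime $\mathfrak p$, the japanese property shows that $(B/\mathfrak p)^{1/p}$ is finite over $B/\mathfrak p$. Hence every quotient domain of $B$ is F-finite. The $B$-module $B$ has a finite filtration whose successive quotients are such domains, so $B$ is finite over $B^p$. □

**(2.6) Corollary.** *There exist a field $K$ of characteristic $p$ and a complete discrete valuation ring $B$ containing $K$ such that $\Omega_{B/K}=0$ and $K\to B$ is not F-finite.*

*Proof.* Let $k$ be purely transcendental of degree $2^{\aleph_0}$ over $\mathbb F_p$, and let $B=k[[t]]$. Its fraction field is not F-finite (lemma 0.8), so it has a proper full subring $C$ by proposition 2.3. Since $B$ has cardinality $2^{\aleph_0}$, lemma 1.4 gives $C=K[B^p]$ for some subfield $K$. We conclude by lemma 0.6 i). □

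## 3. Validity of the criterion over a given base

### Change of ground field

**(3.1) Lemma.** *Let $B_0$ be a discrete valuation ring containing $K_0=\mathbb F_p(x_1,x_2,\dots)$, and let $K$ be a field of characteristic $p$ which is not F-finite. There exist an embedding $K_0\to K$ and a localization $B$ of $B_0\otimes_{K_0}K$ such that:*

*i) $B$ is a discrete valuation ring dominating $B_0$, and $\Omega_{B/K}=\Omega_{B_0/K_0}\otimes_{B_0}B$;*

*ii) $B=K[B^p]$ if and only if $B_0=K_0[B_0^p]$;*

*iii) an element of $B_0$ which is not a $p$-th power in $\operatorname{Frac}B_0$ is not a $p$-th power in $\operatorname{Frac}B$.*

*Proof.* Send the $x_i$ to $p$-independent elements of $K$. This makes $K$ a separable extension of $K_0$ ([Ma2], th. 26.6 and 26.8). Let $t$ be a uniformizer of $B_0$. Put $B_1=B_0\otimes_{K_0}K$, choose a prime $\mathfrak q$ minimal over $tB_1$, and put $B=(B_1)_\mathfrak q$.

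i) Let $K'\subset K$ be finitely generated over $K_0$. The ring $B_0\otimes_{K_0}K'$ is noetherian, $t$ is not a zero divisor in it, and its quotient by $t$ is reduced by separability. By flatness, the inverse image of $\mathfrak q$ in this ring is minimal over $t$. The corresponding localization is therefore a discrete valuation ring with uniformizer $t$. The ring $B$ is the filtered union of these localizations, so it is one too. The formula for $\Omega$ follows by base change and localization.

ii) Put $C_0=K_0[B_0^p]$, which is a local ring. Then $K[B_1^p]=C_0\otimes_{K_0}K$. Inverting the elements $y^p$ with $y\in B_1\setminus\mathfrak q$ turns $B_1$ into $B$, and turns $K[B_1^p]$ into $K[B^p]$. Hence $C_0\to K[B^p]$ is flat and local, and

$$B/K[B^p]=(B_0/C_0)\otimes_{C_0}K[B^p].$$

The assertion follows by faithful flatness.

iii) Let $y$ be such an element. Then $\operatorname{Frac}(B_0)[Y]/(Y^p-y)$ is a field, so its tensor product with $K$ over $K_0$ is reduced. The ring $\operatorname{Frac}(B)[Y]/(Y^p-y)$ is a localization of this tensor product, so it is reduced too. □

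### The characterization

**(3.2) Theorem.** *Let $A$ be an $\mathbb F_p$-algebra, not necessarily noetherian. The following are equivalent:*

*i) every noetherian differentially finite $A$-algebra is F-finite over $A$;*

*ii) every $A$-algebra $B$ which is a discrete valuation ring and satisfies $\Omega_{B/A}=0$ is F-finite over $A$;*

*iii) every residue field of $A$ is F-finite.*

*Proof.* It is clear that i) implies ii).

Assume iii), and let $B$ be as in i). Let $\kappa$ be a residue field of $B$, lying over the residue field $k$ of $A$. Both $\Omega_{k/\mathbb F_p}$ and $\Omega_{\kappa/k}$ are finite-dimensional, hence so is $\Omega_{\kappa/\mathbb F_p}$. Thus $\kappa$ is F-finite, and theorem 2.4 gives i).

Finally suppose that a residue field $K$ of $A$ is not F-finite. Applying lemma 3.1 to the example of theorem 1.5, we obtain a discrete valuation ring $B$ containing $K$ in which $K[B^p]$ is a proper full subring. By 0.1 we have $A[B^p]=K[B^p]$. By lemma 0.6 i), condition ii) fails. □

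The same method shows that F-finiteness over a field does not imply excellence.

**(3.3) Proposition.** *Let $K$ be a field of characteristic $p$ which is not F-finite. There is a discrete valuation ring $B$ containing $K$ which satisfies $B=K[B^p]$ and is not quasi-excellent.*

*Proof.* We start from the classical example of a non-japanese discrete valuation ring. Let $k=\mathbb F_p(b_1,b_2,\dots)$. Since $k(t)$ is countable, there is a series $f\in k[[t]]$ transcendental over it. The ring $B_0=k(t,f^p)\cap k[[t]]$ is a countable discrete valuation ring with completion $k[[t]]$. The element $y=f^p$ is a $p$-th power in $\widehat{B_0}$, but not in $\operatorname{Frac}B_0$.

Lemma 1.4, applied with $C=B_0$, gives a subfield $K_0\simeq\mathbb F_p(x_1,x_2,\dots)$ such that $B_0=K_0[B_0^p]$. Let $B$ be given by lemma 3.1. Then $B=K[B^p]$, and $y$ is a $p$-th power in $\widehat B$ but not in $\operatorname{Frac}B$. The generic formal fibre of $B$ is thus not geometrically reduced. □

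## 4. Finite differentials and excellence

In this section the characteristic is arbitrary. A ring *has finite imperfection* if each of its residue fields is either of characteristic zero or F-finite. This property passes to algebras essentially of finite type.

### A formally smooth presentation

**(4.1)** Let $D$ be an $A$-algebra with $\Omega_{D/A}=0$. There is a surjection of $A$-algebras $D^+\to D$ with the following properties:

* its kernel has square zero and is isomorphic to $H(D/A)$;
* $\Omega_{D^+/A}=0$;
* if $N$ is a square-zero ideal of an $A$-algebra $E$, every $A$-homomorphism $D\to E/N$ lifts to an $A$-homomorphism $D^+\to E$.

Let us recall the construction. Write $D=\Pi/I$ with $\Pi$ a polynomial $A$-algebra. The map $I/I^2\to\Omega_{\Pi/A}\otimes_\Pi D$ is a surjection onto a free module. So there is an ideal $I'$ between $I^2$ and $I$ such that $I'/I^2$ maps isomorphically onto that module. Put $D^+=\Pi/I'$.

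The first property is clear. The second holds because $\Omega_{D^+/A}\otimes_{D^+}D=0$ and the kernel is nilpotent. For the third, choose a lifting $\varphi:\Pi\to E$. The linear map $I'/I^2\to N$ induced by $\varphi$ comes from an $A$-derivation $\delta:\Pi\to N$, and the homomorphism $\varphi-\delta$ kills $I'$.

**(4.2) Lemma.** *Let $A$ be a noetherian local ring whose residue field $k$ is of characteristic zero or F-finite. Let $\kappa$ be an extension of $k$ with $\Omega_{\kappa/k}=0$. There is a complete noetherian local $A$-algebra $A'$ with residue field $\kappa$ which is formally smooth over $A$ for its adic topology and has no non-zero $A$-derivation with values in $\kappa$.*

*Proof.* Put $D_1=\kappa$ and $D_{n+1}=D_n^+$, and let $A'=\varprojlim D_n$. Each $D_n$ is local, with residue field $\kappa$ and nilpotent maximal ideal $\mathfrak n_n$. Since $\Omega_{D_n/A}=0$, the space $\mathfrak n_n/\mathfrak n_n^2$ is a quotient of $H(\kappa/A)$, which is finite-dimensional by 0.3. The surjections $\mathfrak n_{n+1}/\mathfrak n_{n+1}^2\to\mathfrak n_n/\mathfrak n_n^2$ are therefore bijective for large $n$. Hence there are $x_1,\dots,x_e\in A'$ whose images generate $\mathfrak n_n$ for every $n$.

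Let $\Lambda$ be $\kappa$ in characteristic zero, and a Cohen ring of $\kappa$ otherwise. By formal smoothness, $\Lambda\to\kappa$ lifts to compatible maps $\Lambda\to D_n$. We obtain compatible surjections from $T=\Lambda[[X_1,\dots,X_e]]$ onto the $D_n$, whose kernels $I_n$ are open. By Chevalley's lemma, the $I_n$ define the adic topology of the complete local ring $T/\bigcap I_n$. So $A'=T/\bigcap I_n$, and the kernels of the maps $A'\to D_n$ define its adic topology.

Let $N$ be a square-zero ideal of a discrete $A$-algebra $E$. A continuous $A$-homomorphism $A'\to E/N$ factors through some $D_n$, and then lifts to $D_{n+1}\to E$. This is formal smoothness. An $A$-derivation $A'\to\kappa$ kills the square of the maximal ideal. It therefore factors through some $D_n$, and is zero. □

**(4.3) Proposition.** *Let $A\subset B$ be a local inclusion of noetherian local domains whose fraction fields have characteristic zero. Assume that $A$ is quasi-excellent of finite imperfection and that $\Omega_{B/A}=0$. Then:*

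*i) the generic formal fibre of $B$ is regular;*

*ii) if $A$ is regular, so is $B$;*

*iii) if $A$ is excellent, then $\widehat B$ is equidimensional.*

*Proof.* Let $\mathfrak n$ be the maximal ideal of $B$ and $\kappa$ its residue field. Let $A'$ be given by lemma 4.2. By 0.5.2, the homomorphism $A\to A'$ is regular.

By formal smoothness, $A'\to\kappa$ lifts to a local $A$-homomorphism $A'\to\widehat B$. It is surjective modulo $\mathfrak n^2$ by lemma 0.7, hence surjective by completeness. Let $J$ be its kernel.

**(4.3.1)** *The $\widehat B$-module $J/J^2$ is a quotient of $H(B/A)\otimes_B\widehat B$.* By 4.1, the map $B\to\widehat B$ lifts to $B^+\to A'/J^2$. This induces a $B$-linear map $\psi:H(B/A)\to J/J^2$.

Suppose that the image of $\psi$ does not generate $J/J^2$. Then it is contained in $J_1/J^2$ for some ideal $J_1$ with $J^2\subset J_1\subset J$ and $J/J_1\simeq\kappa$. The map $B^+\to A'/J_1$ factors through a local homomorphism $B\to A'/J_1$. The latter extends by continuity to an $A$-algebra section $\sigma$ of the projection $\pi:A'/J_1\to\widehat B$. Then $\mathrm{id}-\sigma\pi$ is an $A$-derivation $A'/J_1\to J/J_1$ which is the identity on $J/J_1$. This contradicts lemma 4.2.

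**(4.3.2)** *Proof of i) and ii).* Let $L$ be the fraction field of $B$. Since the characteristic is zero,

$$H(B/A)\otimes_BL=H(L/\operatorname{Frac}A)=0 .$$

Let $\mathfrak r$ be a prime of $\widehat B$ lying over the zero ideal of $B$, viewed as a prime of $A'$ containing $J$. By 4.3.1 we have $(J/J^2)_\mathfrak r=0$. Nakayama's lemma then gives

$$J_\mathfrak r=0,\qquad \widehat B_\mathfrak r=A'_\mathfrak r .$$

The ring $A'_\mathfrak r$ is a local ring of the generic fibre of $A\to A'$, so it is regular. This proves i).

If $A$ is regular, then $A'$ is regular, hence a domain. Primes $\mathfrak r$ as above exist, so $J=0$. Thus $\widehat B=A'$ is regular, which proves ii).

**(4.3.3)** *Proof of iii).* The minimal primes of $\widehat B$ lie over the zero ideal of $B$, so they are minimal primes of $A'$ by 4.3.2. It is therefore enough to show that $A'$ is equidimensional.

Let $\overline A$ be the normalization of $A$, which is finite over $A$. As $A$ is universally catenary, all maximal ideals of $\overline A$ have height $\dim A$. The ring $A'\otimes_A\overline A$ is finite over the complete ring $A'$. It is normal, because $\overline A\to A'\otimes_A\overline A$ is regular. It is thus a finite product of local domains.

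Let $r$ be the dimension of the closed fibre of $A\to A'$. The fibres of $\overline A\to A'\otimes_A\overline A$ over maximal ideals are finite and free over that closed fibre, so they have dimension $r$ at each closed point. By flatness, each of our local domains has dimension $\dim A+r=\dim A'$. Since $A'\to A'\otimes_A\overline A$ is finite and injective, $A'$ is equidimensional. □

### The ascent theorem

**(4.4) Theorem.** *Let $A$ be a quasi-excellent ring. The following are equivalent:*

*i) every noetherian differentially finite $A$-algebra is quasi-excellent;*

*ii) $A$ has finite imperfection.*

*If these conditions hold and $A$ is excellent, then every noetherian differentially finite $A$-algebra is excellent.*

*Proof.* Suppose that $A$ has a residue field $K$ of positive characteristic which is not F-finite. The ring $B$ of proposition 3.3 satisfies $\Omega_{B/A}=\Omega_{B/K}=0$ and is not quasi-excellent. Hence i) implies ii).

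Now assume ii). The class of noetherian differentially finite $A$-algebras is stable under passing to finite algebras. By 0.4, it suffices to show that every domain $B$ in this class satisfies (J) and (G), and also (E) when $A$ is excellent. Replacing $A$ by its image, we may assume $A\subset B$.

**(4.4.1)** *Suppose that $B$ has characteristic $p>0$.* The domain $A$ is japanese and its fraction field is F-finite, so $A$ is F-finite. By theorem 3.2, the ring $B$ is finite over $A[B^p]$, which is itself finite over $B^p$. Hence $B$ is excellent by 0.5.1, and it satisfies (J), (G) and (E).

**(4.4.2)** *Suppose that the fraction field of $B$ has characteristic zero.* Choose $b_1,\dots,b_n\in B$ whose differentials generate $\Omega_{B/A}$. Replacing $A$ by $A[b_1,\dots,b_n]$ preserves the hypotheses and makes $\Omega_{B/A}$ zero.

For each prime $\mathfrak q$ of $B$, proposition 4.3 applies to $A_{\mathfrak q\cap A}\subset B_\mathfrak q$. Its assertion i) gives (G), and its assertion iii) gives (E) when $A$ is excellent. Finally, there is a non-zero $a\in A$ such that $A[1/a]$ is regular. Assertion ii) shows that $B[1/a]$ is regular, which is (J). □

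**(4.5) Corollary.** *A noetherian ring $B$ is excellent in each of the following cases:*

*i) $\Omega_{B/\mathbb Z}$ is finitely generated;*

*ii) $B$ is differentially finite, for instance formally unramified, over an excellent $\mathbb Q$-algebra;*

*iii) $B$ is an algebra over an excellent ring $A$ of finite imperfection, and $B\otimes_AB$ is noetherian.*

*Proof.* The ring $\mathbb Z$ and all $\mathbb Q$-algebras have finite imperfection, which gives i) and ii). In case iii), the kernel $I$ of $B\otimes_AB\to B$ is finitely generated, hence so is $\Omega_{B/A}=I/I^2$. □

## References

[An1] M. André, *Localisation de la lissité formelle*, Manuscripta Math. **13** (1974), 297–307.

[An2] M. André, *Homologie de Frobenius*, Math. Ann. **290** (1991), 129–181.

[Be] V. Berkovich, *Spectral theory and analytic geometry over non-archimedean fields*, Math. Surveys and Monographs **33**, Amer. Math. Soc., 1990.

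[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV*, Publ. Math. IHÉS **24** (1965) and **32** (1967).

[Fo] J. Fogarty, *Kähler differentials and Hilbert's fourteenth problem for finite groups*, Amer. J. Math. **102** (1980), 1159–1175.

[Gr] S. Greco, *Two theorems on excellent rings*, Nagoya Math. J. **60** (1976), 139–149.

[Ha] M. Hashimoto, *F-finiteness of homomorphisms and its descent*, Osaka J. Math. **52** (2015); arXiv:1203.3640.

[Ku] E. Kunz, *On noetherian rings of characteristic p*, Amer. J. Math. **98** (1976), 999–1013.

[La] D. Lazard, *Deux méchants contre-exemples*, Séminaire Samuel, Algèbre commutative **2** (1967–68).

[Ma1] H. Matsumura, *Commutative algebra*, second edition, Benjamin/Cummings, 1980.

[Ma2] H. Matsumura, *Commutative ring theory*, Cambridge University Press, 1986.

[MS] A. Mukhopadhyay and K. E. Smith, *Reducedness of formally unramified algebras over fields*, J. Algebra **577** (2021).

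[St] The Stacks Project Authors, *The Stacks Project*.

[Ty] A. Tyc, *Differential basis, p-basis, and smoothness in characteristic p > 0*, Proc. Amer. Math. Soc. **103** (1988), 389–394.
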